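# Nonlocal pseudopotentials in magnetic fields of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to couple a norm-conserving or ultrasoft pseudopotential to a static magnetic field that may vary on any length scale. The Pickard–Mauri Hamiltonian is supplemented by one energy- and field-dependent matrix per atom, acting on $N^3$ fixed projectors. For fields below a fixed threshold in an integral norm, we prove that the field then adds only an exponentially small term, $O(e^{-\kappa N})$, to the error bound for the valence spectrum. The bound is uniform in the shape of the field and in the number of atoms. By comparison, the error of the Pickard–Mauri coupling is of first order in the field, and the usual augmentation terms reduce it at best algebraically.

---

Much of what is known about electrons in molecules and solids is learned by applying a magnetic field, and such experiments are commonly interpreted using nonlocal pseudopotentials. A nonlocal potential does not come with a rule for coupling it to the field. Pickard and Mauri (PM) supplied one [1] by extending their gauge including projector augmented wave (GIPAW) method [2]. The kernel of the potential is multiplied by the phase of the vector potential along a path through the nucleus. Their derivation requires a norm-conserving potential and a field that is smooth across the core, and it gives no bound on the neglected terms. Yet the field of a nuclear moment, or of the currents induced in an atom, varies rapidly inside the core. In this Letter we remove both conditions and obtain a coupling with a rigorous error bound.

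The problem has been approached from several sides. Ismail-Beigi, Chang and Louie [3] used a straight path, and the two paths were examined at finite wavevector in Ref. [4]. GIPAW has been extended to ultrasoft and projector augmented wave (PAW) calculations in uniform fields [5,6], and to point dipoles [7]. These extensions use low-order perturbation theory with Blöchl's augmentation terms [8]. Similar phases have recently been introduced for moving nuclei [9,10], and energy-dependent pseudopotentials have been developed at zero field [11]. The mathematical analyses known to us [12,13] contain no magnetic field.

We borrow several tools. We eliminate the interior of each atom as in embedding theory [14], and count eigenvalues with boundary operators as in Ref. [15]. That local averages determine a solution of an elliptic equation to exponential accuracy is known in numerical analysis [16,17], also with vector potentials [18]. Our version of this fact combines the feedback term of Ref. [19] with an Agmon estimate [20].

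---

We use atomic units, omit spin, and enclose the system in a finite box with hard walls. The all-electron (AE) Hamiltonian is

$$
H^{\rm AE}_{\bf A}=\tfrac12\left({\bf p}+{\bf A}/c\right)^2+V({\bf r}). \tag{1}
$$

The potential $V$ is fixed and need not be spherical. It is bounded apart from Coulomb singularities at the nuclei ${\bf R}$. We take ${\bf A}$ to be continuously differentiable, but no estimate will involve its derivatives.

Each nucleus is the center of a core of radius $r_c$ and of a sphere $\Omega_{\bf R}$ of radius $a>r_c$. The spheres do not overlap. The pseudo (PS) problem has a bounded local potential $V^{\rm l}$, equal to $V$ outside the cores. It also has bounded Hermitian operators $V^{\rm nl}_{\bf R}$ and $S_{\bf R}-1$, which act within each core. The overlap $S_{\bf R}$ is $1$ for a norm-conserving potential and differs from $1$ for an ultrasoft one [21]. Following PM, we ask that in the valence range $|E-E_0|\le\rho$ the two problems have (i) the same eigenvalues and (ii) the same eigenstates outside the spheres, to within a controlled error.

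Let $H^1_0$ denote the functions of finite kinetic energy in a sphere that vanish on its surface, and let $H^{-1}$ be the dual space. Unlabeled norms are $L^2$ norms or the corresponding operator norms. Fix $b\ge1$ such that, in every sphere,

$$
|\langle v|U|v\rangle|\le\tfrac1{32}\|\nabla v\|^2+b\|v\|^2,\qquad b^{-1}\le S_{\bf R}\le b, \tag{2}
$$

for $v\in H^1_0$ and for both $U=V$ and $U=V^{\rm l}+V^{\rm nl}_{\bf R}$.

We make one spectral assumption. At zero field, the AE and PS levels of each sphere, taken alone with a hard wall, lie farther than $3\rho$ from $E_0$. Let $n_c$ be the number of these AE levels below $E_0$, minus the number of PS ones, summed over the spheres. It counts the core states that have been removed. The constants $C,\alpha_0,\sigma_0,N_0$ below depend only on $a,r_c,b,E_0,\rho$, and $C$ may change from line to line.

Consider first one sphere $\Omega$, and measure ${\bf r}$ from its center. Conjugation with the phase $W_{\bf R}$ takes ${\bf A}$ into the special gauge ${\bf A}'$ of PM:

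$$
W_{\bf R}({\bf r})=e^{-\frac ic\int_0^1{\bf A}(t{\bf r})\cdot{\bf r}\,dt},\qquad
{\bf A}'({\bf r})=\int_0^1 t\,{\bf B}(t{\bf r})\times{\bf r}\,dt . \tag{3}
$$

In this gauge ${\bf r}\cdot{\bf A}'=0$. We measure the field by the dimensionless number

$$
\alpha=\max_{\bf R}\Big(\int_{\Omega_{\bf R}}|{\bf A}'/c|^3\,d^3r\Big)^{1/3}. \tag{4}
$$

Whatever the shape of the field, $\alpha\le a^2\max|{\bf B}|/c$. For $a=2$ bohr and 100 T this is below $2\times10^{-3}$. A nuclear magneton spread over 1 fm also has $\alpha$ of order $10^{-3}$. The Hölder and Sobolev inequalities give $\|{\bf A}'v/c\|\le\alpha\|\nabla v\|$ on $H^1_0$.

With $\boldsymbol\Pi={\bf p}+{\bf A}'/c$, define

$$
M(z)=\tfrac12\Pi^2+V-z,\qquad \tilde M(z)=\tfrac12\Pi^2+V^{\rm l}+V^{\rm nl}-zS . \tag{5}
$$

Matrix elements are integrals over $\Omega$, with the kinetic term read as $\frac12\langle\boldsymbol\Pi v|\boldsymbol\Pi w\rangle$. An equation such as $Mu=0$ is understood as tested against $H^1_0$. Let $G$ and $\tilde G$ be the hard-wall inverses of $M$ and $\tilde M$, and let $G_0$ and $\tilde G_0$ be their zero-field values.

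By Eq. (2) and the spectral assumption, $G_0$ and $\tilde G_0$ are bounded from $H^{-1}$ to $H^1_0$ on the disc $|z-E_0|\le2\rho$. The field changes a matrix element by at most $(\alpha+\alpha^2/2)\|\nabla v\|\|\nabla w\|$. For $\alpha\le\alpha_0\le1/4$, with $\alpha_0$ small enough, the Neumann series therefore gives

$$
\|G\|_{H^{-1}\to H^1_0}\le C,\qquad \|G-G_0\|_{H^{-1}\to H^1_0}\le C\alpha \tag{6}
$$

on the disc, and likewise for $\tilde G$. In particular, no hard-wall level enters the disc as the field is switched on.

We now isolate what the pseudopotential gets wrong. Let $r_1=(a+r_c)/2$, and let $\omega$ be the ball $r<r_1$. Fix a smooth radial function $\chi$, equal to 1 on the core and to 0 outside $\omega$. Since ${\bf A}'\cdot\nabla\chi=0$, the commutator $J=[M,\chi]=[\tilde M,\chi]$ does not depend on the field. We define

$$
Jv=\tfrac12(\nabla^2\chi)v-\nabla\cdot(v\nabla\chi),\qquad
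T(z)=J^\dagger\,[\tilde G(z)-G(z)]\,J . \tag{7}
$$

As $J$ maps $L^2$ boundedly to $H^{-1}$, $T$ is bounded on $L^2$. It acts within $\omega$, and it compares the two Green functions only outside the core.

Let $T_0$ be its zero-field value and put $\delta(E)=\max_{\bf R}\|T_0(E)\|$. This is the transferability error of the original pseudopotential. For a spherical atom, $T_0(E)$ vanishes in every channel in which the AE and PS logarithmic derivatives agree at $E$, because the radial Green functions then agree outside the core.

The quantity to be corrected, and its size, are

$$
X(z)=T(z)-\theta T_0(z),\qquad \sigma=\max_{\bf R}\max_{|z-E_0|\le2\rho}\|X(z)\| . \tag{8}
$$

The choice $\theta=1$ corrects the effect of the field alone, and then $\sigma\le C\alpha$ by Eq. (6). The choice $\theta=0$ also corrects the zero-field error, and then $\sigma\le\max\|T_0(z)\|+C\alpha$.

To represent $X$ by a finite matrix, divide $\Omega$ into $N$ concentric shells of thickness $d=a/N$. In shell $j$ choose a smooth, normalized radial bump $\beta_j$ whose overlap with the normalized constant function on that shell is at least $1/2$. The projectors are the $N^3$ orthonormal functions

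$$
p_{jlm}({\bf r})=\beta_j(r)Y_{lm}(\hat{\bf r}),\qquad 1\le j\le N,\quad l<N. \tag{9}
$$

They depend on neither the field nor the energy. Let $Qv$ be the vector of overlaps $\langle p_{jlm}|v\rangle$, and let $P=Q^\dagger Q$. Then

$$
\|v\|\le2\|Pv\|+3d\,\|\nabla v\| . \tag{10}
$$

To see this, let $f(r)Y_{lm}$ be one component of $v$ in shell $j$. If $l\ge N$, the angular gradient alone bounds its norm by $d$ times the norm of its gradient. If $l<N$, write $f=f(jd)+f_1$. The weight $r^2$ is increasing, so the Cauchy–Schwarz inequality gives $\|f_1\|\le d\|\partial_rf\|$. The constant part has norm at most $2|\langle\beta_j|f\rangle|+2\|f_1\|$. Summing over components with Minkowski's inequality gives Eq. (10).

Set $\mu=1/(9d^2)$. Equation (10) implies $\frac14\|\nabla v\|^2+\mu\|Pv\|^2\ge\mu\|v\|^2/8$. On $H^1_0$, Eq. (2) and $\alpha\le1/4$ imply ${\rm Re}\langle v|\tilde M|v\rangle\ge\frac14\|\nabla v\|^2-b(1+|z|)\|v\|^2$. Choose $N_0$ so that $\mu/16\ge b(1+|E_0|+2\rho)$ for $N\ge N_0$. Then, on the disc,

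$$
{\rm Re}\,\langle v|\tilde M(z)+\mu P|v\rangle\ge\tfrac{\mu}{16}\|v\|^2,\qquad v\in H^1_0 . \tag{11}
$$

The hard-wall inverse in

$$
\Phi(z)=\mu\,[\tilde M(z)+\mu P]^{-1}Q^\dagger \tag{12}
$$

therefore exists, and $\|\Phi\|\le16$. As we shall see, $\Phi$ rebuilds a PS solution from its projections. The required $N^3\times N^3$ matrix is

$$
K=\tau\,(1-\Gamma\tau)^{-1},\qquad \tau(z)=\Phi(\bar z)^\dagger X(z)\Phi(z),\qquad \Gamma(z)=Q\tilde G(z)Q^\dagger . \tag{13}
$$

We have $\|\tau\|\le256\sigma$ and $\|\Gamma\|\le C$. For $\sigma\le\sigma_0$, with $\sigma_0$ small enough, $K$ is thus analytic on the disc, Hermitian at real $z$, and bounded by $512\sigma$.

Let $K_k$ be the sum of the first $k$ terms of its Taylor series about $E_0$, so that $K_0=0$ and $K_\infty=K$. In the valence range $\xi=|E-E_0|/(2\rho)$ is at most $1/2$, and Cauchy's estimates give

$$
\|K_k\|+\|\partial_EK_k\|\le C\sigma,\qquad \|K-K_k\|\le C\sigma\,\xi^k . \tag{14}
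$$

We reduce $\sigma_0$ so that $\|\tilde G\|\|K_k\|\le1/2$ and $\|\partial_EK_k\|\le1/(2b)$ there, for every $k$.

Returning to an arbitrary gauge and to any number of atoms, the PS equation is $M^{\rm PS}_{\bf A}(E)\tilde\psi=0$, where

$$
\begin{aligned}
M^{\rm PS}_{\bf A}(E)={}&\tfrac12({\bf p}+{\bf A}/c)^2+V^{\rm l}-E\\
&+\sum_{\bf R}W_{\bf R}\Big[V^{\rm nl}_{\bf R}-E(S_{\bf R}-1)+Q_{\bf R}^\dagger K_{{\bf R},k}(E)\,Q_{\bf R}\Big]W_{\bf R}^\dagger .
\end{aligned} \tag{15}
$$

This operator is gauge covariant, since the gauge enters the sum only through the phases $W_{\bf R}$. Each matrix depends only on the field and potentials in its own sphere. For $\theta=1$ it vanishes at zero field, so the original pseudopotential is unchanged. With $k=0$ and $S_{\bf R}=1$, Eq. (15) is the PM Hamiltonian minus $E$. With $k=2$ it is linear in $E$, and so has the ordinary ultrasoft form.

In the valence range $\partial_EM^{\rm PS}_{\bf A}\le-1/(2b)$. The $j$th eigenvalue of $M^{\rm PS}_{\bf A}(E)$ therefore has at most one zero there, which is the PS level $\tilde E_j$. Let ${\cal N}^{\rm PS}(E)$ count the negative eigenvalues of $M^{\rm PS}_{\bf A}(E)$, and let ${\cal N}(E)$ count the AE levels $E_j$ below $E$.

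Our main result is the following. *Let $\alpha\le\alpha_0$, $\sigma\le\sigma_0$, $N\ge N_0$ and $0\le k\le\infty$. There is a constant $C$ such that, with*

$$
\eta(E)=C\left[\theta\,\delta(E)+\sigma e^{-\kappa N}+\sigma\xi^k\right],\qquad \kappa=\frac{a-r_c}{52\,a}, \tag{16}
$$

*the following hold wherever $|E-E_0|<\rho$ and $\eta(E)<\rho/4$.*

*(i) The level counts obey*

$$
{\cal N}(E-\eta)\le{\cal N}^{\rm PS}(E)+n_c\le{\cal N}(E+\eta), \tag{17}
$$

*and each PS level there satisfies $|\tilde E_j-E_{j+n_c}|\le\eta(\tilde E_j)$.*

*(ii) A PS eigenstate of energy $E$ coincides, outside the spheres, with a function $\Psi\ne0$ for which*

$$
\|(H^{\rm AE}_{\bf A}-E)\Psi\|\le\eta\,\|\Psi\| . \tag{18}
$$

*The constant is independent of $N$, $k$, the field and the number of atoms.*

Equation (17) excludes both ghost states and missing states. By Eq. (18), the weight of $\Psi$ on AE states farther than $\Delta$ from $E$ is at most $(\eta/\Delta)^2$. For $\theta=1$ and $k=\infty$ the bound is $C[\delta(E)+\alpha e^{-\kappa N}]$, so the field adds only an exponentially small term to the zero-field bound. For $\theta=0$ and $k=\infty$ the whole error is exponentially small.

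To prove this, we first show that every solution of $\tilde M(E)\tilde u=0$, with arbitrary boundary values, satisfies

$$
\|\tilde u-\Phi Q\tilde u\|_{L^2(\omega)}\le34\,e^{-\kappa N}\|\tilde u\| . \tag{19}
$$

The difference $w=\tilde u-\Phi Q\tilde u$ obeys $(\tilde M+\mu P)w=0$ and $\|w\|\le17\|\tilde u\|$. Introduce the weight

$$
g(r)=e^{\lambda[a-\max(r,r_1)]}-1,\qquad \lambda=1/(26d).
$$

It vanishes at $r=a$. It is constant on the core, so it commutes with $V^{\rm nl}$ and $S$. Testing the equation for $w$ with $g^2w$ and taking the real part gives

$$
\langle gw|\tilde M+\mu P|gw\rangle=\tfrac12\|w\nabla g\|^2-\tfrac\mu2\langle w|[g,[g,P]]|w\rangle . \tag{20}
$$

Let $L_j$ be the supremum of $|\nabla g|$ in shell $j$. There $g$ differs from a constant by at most $dL_j/2$. Since $P$ does not connect different shells, the double commutator has norm at most $d^2L_j^2$ in that shell. The right side of Eq. (20) is thus at most $(\frac12+\frac1{18})\sum_jL_j^2\|w\|^2_{{\rm shell}\,j}$.

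Throughout shell $j$ we have $L_j\le\lambda e^{\lambda d}(g+1)\le(g+1)/(24d)$. Applying Eq. (11) to the left side of Eq. (20), we obtain

$$
\frac{\|gw\|}{12d}\le\frac{\|gw\|+\|w\|}{24d}.
$$

Hence $\|gw\|\le\|w\|$ and $\|(g+1)w\|\le34\|\tilde u\|$. Since $g+1=e^{\kappa N}$ on $\omega$, Eq. (19) follows. The argument uses no smoothness of the field.

Next we compare the scattering by one sphere. For boundary values $f$, let $u$ and $\tilde u$ solve $Mu=0$ and $\tilde M\tilde u=0$ at the energy $E$. Primes refer to a second set of boundary values $f'$. The forms

$$
\Lambda(f',f)=\langle u'|M|u\rangle,\qquad \tilde\Lambda(f',f)=\langle\tilde u'|\tilde M|\tilde u\rangle
$$

generalize the logarithmic derivatives. In each, the bra may be replaced by any function with the same boundary values. If $v$ has boundary values $f$, then $u=v-GMv$, and so

$$
\Lambda(f',f)=\langle v'|M|v\rangle-\langle Mv'|G|Mv\rangle . \tag{21}
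$$

The same holds with tildes. Take $v=(1-\chi)\tilde u$. This vanishes on the core, so the first terms of the two formulas are equal, and $Mv=\tilde Mv=-J\tilde u$. Subtracting gives

$$
\Lambda-\tilde\Lambda=\langle\tilde u'|T|\tilde u\rangle . \tag{22}
$$

Taking $v=(1-\chi)u$ instead gives $\tilde u=(1-\chi)u+\tilde GJu$, and therefore $\|\tilde u\|\le C\|u\|$.

Let $\Lambda^{\rm PS}$ be the corresponding form for $\tilde M+Q^\dagger K_kQ$. Its solution $\psi$ satisfies $\psi=\tilde u-\tilde GQ^\dagger K_kQ\psi$, so $Q\psi=(1+\Gamma K_k)^{-1}Q\tilde u$. Using $\tilde u'$ as the bra,

$$
\Lambda^{\rm PS}-\tilde\Lambda=\langle Q\tilde u'|\tau_k|Q\tilde u\rangle,\qquad \tau_k=K_k(1+\Gamma K_k)^{-1}. \tag{23}
$$

Equation (13) was chosen to make $\tau_\infty=\tau$. Moreover $\tau-\tau_k=(1+K\Gamma)^{-1}(K-K_k)(1+\Gamma K_k)^{-1}$, which has norm at most $4\|K-K_k\|$. Combining Eqs. (22) and (23),

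$$
\begin{aligned}
\Lambda-\Lambda^{\rm PS}={}&\theta\langle\tilde u'|T_0|\tilde u\rangle+\langle Q\tilde u'|\tau-\tau_k|Q\tilde u\rangle\\
&+\big[\langle\tilde u'|X|\tilde u\rangle-\langle\Phi Q\tilde u'|X|\Phi Q\tilde u\rangle\big].
\end{aligned} \tag{24}
$$

The first term is bounded using $\delta$, and the second using Eq. (14). Because $X$ acts within $\omega$, Eq. (19) bounds the bracket by $C\sigma e^{-\kappa N}\|\tilde u'\|\|\tilde u\|$. We may therefore fix the constant in Eq. (16) so that, in every sphere,

$$
|\Lambda(f',f)-\Lambda^{\rm PS}(f',f)|\le\tfrac12\eta\,\|u'\|\,\|u\| . \tag{25}
$$

This error can be absorbed in a shift of the energy. At $E+s$ the AE solution with the same boundary values is $u+sG(E+s)u$, so

$$
\Lambda_{E+s}(f,f)=\Lambda_E(f,f)-s\,\langle u|1+sG(E+s)|u\rangle . \tag{26}
$$

For $|s|\le\rho/4$ the hard-wall levels are at least $3\rho/4$ from $E+s$, so $\|sG(E+s)\|\le1/3$. Equations (25) and (26) then give $\Lambda_{E+\eta}\le\Lambda^{\rm PS}_E\le\Lambda_{E-\eta}$.

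Now consider the whole system. Any wavefunction is uniquely the sum of a function that solves the equation inside every sphere and of functions in the spaces $H^1_0$ of the spheres. These pieces are orthogonal with respect to the quadratic form of $H^{\rm AE}_{\bf A}-E$. Hence ${\cal N}(E)$ is the number of hard-wall levels below $E$, plus the number of negative directions of the form

$$
(\text{integral over the exterior})+\sum_{\bf R}\Lambda_{{\bf R},E}.
$$

The same holds for ${\cal N}^{\rm PS}$, with $\Lambda^{\rm PS}$ in place of $\Lambda$. The exterior integral is common to the two problems, and it decreases with $E$. The PS form at $E$ therefore lies between the AE forms at $E\pm\eta$. The hard-wall counts are unchanged by the field and by the shift $\pm\eta$. They are also unchanged by $K_k$, since $\|\tilde G\|\|K_k\|<1$. They thus differ by $n_c$, which proves Eq. (17). The number of atoms does not appear, because each sphere is compared at the same shifted energy.

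At $E=\tilde E_j$ we have ${\cal N}^{\rm PS}\le j-1$, so $E_{j+n_c}\ge\tilde E_j-\eta$. Just above $\tilde E_j$ we have ${\cal N}^{\rm PS}\ge j$, and the continuity of $\eta$ gives $E_{j+n_c}\le\tilde E_j+\eta$. This completes (i).

For (ii), take a PS eigenstate and replace it in each sphere by the AE solution $u_{\bf R}$ with the same boundary values $f_{\bf R}$. The result $\psi$ is nonzero, since $E$ is not a hard-wall level. Let $\varphi$ be a test function, with boundary values $f'_{\bf R}$ and associated AE solutions $u'_{\bf R}$. Subtracting the PS equation gives

$$
\langle\varphi|H^{\rm AE}_{\bf A}-E|\psi\rangle=\sum_{\bf R}(\Lambda-\Lambda^{\rm PS})(f'_{\bf R},f_{\bf R})=\sum_{\bf R}\langle u'_{\bf R}|y_{\bf R}\rangle .
$$

The functions $y_{\bf R}$ exist by Eq. (25) and the Riesz theorem, with $\|y_{\bf R}\|\le\frac12\eta\|u_{\bf R}\|$. Put $\Psi=\psi+\sum_{\bf R}G_{\bf R}y_{\bf R}$, which equals $\psi$ outside the spheres.

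In each sphere $\langle\varphi|M|Gy\rangle=\langle\varphi-u'|y\rangle$. It follows that $(H^{\rm AE}_{\bf A}-E)\Psi=\sum_{\bf R}y_{\bf R}$, whose norm is at most $\frac12\eta\|\psi\|$. Since $\|G(E)\|\le1/\rho$, we also have $\|\Psi-\psi\|\le\|\psi\|/8$, and Eq. (18) follows. The walls of the box played no part, so the proof also applies to a cell with Bloch boundary conditions.

---

We now compare Eq. (15) with the existing couplings. Setting $k=0$ and $\theta=1$ in Eq. (16) bounds the error of the PM Hamiltonian by $C(\delta+\alpha)$. For rapidly varying fields, PM indicate that Blöchl's augmentation terms should be restored. The difference from our correction can be seen by putting the zero-field solutions into Eq. (21). The augmentation terms correct the first term there, which is the matrix element of the magnetic perturbation. They do not account for the second, which describes the distortion of the partial waves by the field. The matrix $K$ contains both, to all orders.

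The consequences can be worked out for a spherical atom in a spherical box, with a norm-conserving potential. Take a reference state of energy $E_0$ with $m\ne0$, nondegenerate among states of that $m$ in both problems. Let $\phi$ and $\tilde\phi$ be its normalized reduced radial functions. Let $I$ be a closed interval in the core, away from the nucleus, on which both are smooth and $\phi^2\ne\tilde\phi^2$. In what follows, constants may depend on the atom and on $I$.

Apply the field ${\bf A}/c=t\,h(r)\,\hat{\bf z}\times{\bf r}$, with $h$ smooth and supported in $I$. The phase $W_{\bf R}$ equals 1, and the perturbation is $t\,hL_z+\frac12t^2h^2|\hat{\bf z}\times{\bf r}|^2$. The error of the PM level is

$$
\tilde E-E=t\,m\int h\,(\tilde\phi^2-\phi^2)\,dr+O(t^2). \tag{27}
$$

The coefficient of $t$ is nonzero for any nonzero $h\ge0$. The first-order bound for the PM Hamiltonian therefore cannot be improved.

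Now keep the zero-field potential fixed and add the augmentation terms of the perturbation [8]. Use any $\nu$ pairs of real partial waves $\phi_i,\tilde\phi_i$ in this channel, including $\phi,\tilde\phi$, with dual projectors $\tilde p_i$. The first-order shift and the diamagnetic expectation value become exact. The first-order perturbation takes $\tilde\phi$ to

$$
m\Big(h\tilde\phi+\sum_ic_i\tilde p_i\Big),\qquad c_i=\int h\,(\phi_i\phi-\tilde\phi_i\tilde\phi)\,dr .
$$

If all the $c_i$ vanish, the coefficient of $t^2$ in $\tilde E-E$ is

$$
e_2=m^2\big[\langle h\phi|{\cal G}|h\phi\rangle-\langle h\tilde\phi|\tilde{\cal G}|h\tilde\phi\rangle\big]. \tag{28}
$$

Here ${\cal G}$ is the inverse, on the complement of $\phi$, of the radial Hamiltonian minus $E_0$. We call that operator $D$, and use the same definitions with tildes.

To evaluate Eq. (28), write $h=\zeta''$ with $\zeta$ supported in $I$, where primes now denote radial derivatives. Then

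$$
h\tilde\phi=-2\tilde D(\zeta\tilde\phi)+y,\qquad y=-2\zeta'\tilde\phi'+2[V^{\rm nl},\zeta]\tilde\phi .
$$

One integration by parts shows that $\|y\|_{H^{-1}}\le C\|\zeta\|$, since $V^{\rm nl}\tilde\phi$ is bounded on $I$ by the radial equation. Another gives $\langle\zeta\tilde\phi|\tilde D|\zeta\tilde\phi\rangle=\frac12\int\zeta'^2\tilde\phi^2\,dr+O(\|\zeta\|^2)$. We have $\tilde{\cal G}\tilde D=1-|\tilde\phi\rangle\langle\tilde\phi|$, and $\tilde{\cal G}$ is bounded from $H^{-1}$ to $H^1_0$. The terms of Eq. (28) that contain $y$ are thus $O(\|\zeta\|\|\zeta'\|)$. The AE calculation is the same without the commutator, so

$$
e_2=2m^2\int\zeta'^2(\phi^2-\tilde\phi^2)\,dr+O(\|\zeta\|\|\zeta'\|). \tag{29}
$$

The remainder bound does not depend on the additional partial waves.

Divide $I$ into $n$ equal parts, and let $\zeta$ be a combination of rescaled copies of one smooth bump, one in each part. If $n>\nu$, the amplitudes can be chosen, not all zero, so that every $c_i$ vanishes. Scaling gives

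$$
\|\zeta\|\le C\|\zeta'\|/n,\qquad \alpha\le C|t|\,\|h\|_{L^3}\le C|t|\,n^{7/6}\|\zeta'\| .
$$

For $n$ above a fixed number, the integral dominates Eq. (29) and $|e_2|\ge\|\zeta'\|^2/C$. Taking the smallest admissible $n$, we find that for every set of $\nu$ partial waves there is a field with

$$
|e_2|\,t^2\ge\alpha^2\,\nu^{-7/3}/C . \tag{30}
$$

No finite set of augmentation terms is therefore exact at second order for all fields. The worst-case second-order error falls at best as a power of their number. Table I collects these results.

**Table I.** Error in a valence level due to the field, with $\theta=1$. The upper bounds hold at finite field, for all shapes, and are to be added to the zero-field bound $C\delta$. The lower bounds refer to the leading order in the field for the atomic example.

| Coupling | Error |
|---|---|
| PM ($k=0$) | at most $C\alpha$; first order is attained |
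| PM with $\nu$ augmenting partial waves | at least $\alpha^2\nu^{-7/3}/C$ for some field |
| Eq. (15), ultrasoft form ($k=2$) | at most $C\alpha\,(e^{-\kappa N}+\xi^2)$ |
| Eq. (15), full energy dependence | at most $C\alpha\,e^{-\kappa N}$ |

The term $\alpha\xi^2$ in the third row has the same energy dependence as the transferability error of a one-projector norm-conserving potential, with an extra factor $\alpha$. For such potentials the ultrasoft form is thus sufficient. In every case the added operator has a smooth kernel, and its norm is at most $C\sigma$ however large $N$ is taken.

---

In summary, a field-dependent matrix on fixed projectors extends the PM coupling to fields of any shape and to potentials that do not conserve the norm, with a proven error bound that converges exponentially. The result concerns static fields and a fixed one-electron potential, and it assumes that the valence range avoids the hard-wall levels of the spheres. The exponent $\kappa$ has not been optimized, and the thresholds have not been evaluated for any particular element. We have made no numerical tests, so the number of projectors and the plane-wave cutoff needed in practice remain to be determined.

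---

[1] C. J. Pickard and F. Mauri, Phys. Rev. Lett. **91**, 196401 (2003).

[2] C. J. Pickard and F. Mauri, Phys. Rev. B **63**, 245101 (2001).

[3] S. Ismail-Beigi, E. K. Chang, and S. G. Louie, Phys. Rev. Lett. **87**, 087402 (2001).

[4] C. E. Dreyer, M. Stengel, and D. Vanderbilt, Phys. Rev. B **98**, 075153 (2018).

[5] J. R. Yates, C. J. Pickard, and F. Mauri, Phys. Rev. B **76**, 024401 (2007).

[6] J. W. Zwanziger, M. Torrent, and X. Gonze, Phys. Rev. B **107**, 165157 (2023).

[7] D. Ceresoli, N. Marzari, M. G. Lopez, and T. Thonhauser, Phys. Rev. B **81**, 184424 (2010).

[8] P. E. Blöchl, Phys. Rev. B **50**, 17953 (1994).

[9] M. Stengel, M. Royo, and E. Artacho, arXiv:2503.18811.

[10] P. Fachin, F. Macheda, P. Barone, and F. Mauri, arXiv:2606.06185.

[11] M. Quinzi, T. Chiarotti, and N. Marzari, arXiv:2605.04673.

[12] E. Cancès and N. Mourad, Commun. Math. Sci. **14**, 1315 (2016).

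[13] M.-S. Dupuy, arXiv:1712.04685; X. Blanc, E. Cancès, and M.-S. Dupuy, arXiv:1711.06529.

[14] J. E. Inglesfield, J. Phys. C **14**, 3795 (1981).

[15] L. Friedlander, Arch. Rational Mech. Anal. **116**, 153 (1991).

[16] M. Bebendorf and W. Hackbusch, Numer. Math. **95**, 1 (2003).

[17] A. Målqvist and D. Peterseim, Math. Comp. **83**, 2583 (2014).

[18] M. Blum, C. Döding, and P. Henning, arXiv:2405.14772.

[19] A. Azouani, E. Olson, and E. S. Titi, J. Nonlinear Sci. **24**, 277 (2014).

[20] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[21] D. Vanderbilt, Phys. Rev. B **41**, 7892 (1990).
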